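\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,url,hyperref}
\def\tr{\mathrm{tr}\,}
\def\I{\mathrm{i}}
\def\D{\,\mathrm{d}}
\def\E{\,\mathrm{e}}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\def\mtxt#1{\quad\text{#1}\quad}
\numberwithin{equation}{section}

\begin{document}
\begin{titlepage}
\title{Tunnel Determinants without Partial-Wave Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
\noindent
The infinite angular momentum product for the tunnel determinant is carried
out for a general spherically symmetric bounce, in $d\geq2$ dimensions and for
any number of coupled massive scalar fields. The renormalized determinant is
expressed by finitely many Regge zeros and one integral over imaginary angular
momentum. This integral needs no subtractions, and it is proved to converge
exponentially for every analytic potential. As an application one-loop decay
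prefactors are obtained in closed form for a family of one-field and multifield
models with a massive false vacuum.
\end{abstract}
\end{titlepage}
\tableofcontents

\section{Introduction}\label{sec:intro}
Since the work of Langer \cite{langer} and of Callan and Coleman \cite{cc} the
lifetime of a false vacuum is computed from the bounce, a localized solution
$\phi$ of the euclidean field equation $\varDelta\phi=V'(\phi)$. If $S$ is its
action and $M^2=V''(0)$ the mass matrix of the false vacuum, then it contributes
\begin{equation}
\Theta\E^{-S}\,,\qquad
\Theta=\Big(\frac{S}{2\pi}\Big)^{d/2}
\bigg\vert{\det}'\frac{-\varDelta+V''(\phi)}{-\varDelta+M^2}\bigg\vert^{-1/2}
\label{rate}
\end{equation}
to the decay rate per volume. We set $\hbar=1$, and the prime says that the $d$
translational zero modes are left out.

In \cite{wipf} Wipf evaluated this tunnel determinant for all one-dimensional
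models. For $d\geq2$ he wrote it as an infinite product of Jost functions, one for
each angular momentum $j$, with counterterms in every factor, and he found
the factors for the conformally invariant model. This product has remained the
basis of the subject. Baacke and Lavrelashvili \cite{bl} evaluated it with Born
subtractions. Dunne and Min \cite{dm} and Dunne and Kirsten \cite{dk} replaced
these by simpler WKB subtractions, which are taken to fifth order in the program of
Ekstedt, Gould and Hirvonen \cite{egh}. Recent accounts are
\cite{baratella,carosi}. With $k$ WKB terms subtracted, a cutoff at $j=n$ leaves an
error of order $n^{d-2-2k}$.

Few results are known in closed form. Besides the conformal model there is the
thin-wall expansion, recently carried to four orders for the quartic potential by
Nemev\v sek, Ple\v sec and Ubaldi \cite{ivanov,npu}, and there is the model of Guada and
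Nemev\v sek \cite{gn}. The latter consists of two quartic pieces. Its vacua are
massless and $V''$ contains a delta function.

The aim of this paper is to do the product over $j$ for a general potential. All
factors are values of one analytic function $F(\mu)$ of $\mu=j-1+d/2$, and we shall
trade them for the zeros $\nu_1=d/2>\nu_2\geq\dots$ of $F$ and its modulus on the imaginary
axis. In three dimensions, the case of thermal nucleation, the outcome is
\begin{equation}
\Theta=\Big(\frac{J}{4\pi^2}\Big)^{3/2}
\exp\bigg\{\int_0^\infty\! p\tanh(\pi p)\log\vert F(\I p)\vert\D p
+\pi\sum_{i\geq2}\int_0^{\nu_i}\! t\tan(\pi t)\D t\bigg\}\,,
\label{three}
\end{equation}
where $J$ is the integral of $\vert\nabla\phi\vert^2/r^2$ over space and the sum
is finite. The formula for any $d\geq2$ is \eqref{main}. We comment on what is gained.
\begin{itemize}
\item The formula is exact at one loop. It does not assume a thin wall, and the
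fields may mix and have different masses.
\item Nothing is subtracted from the integrand. Along the real axis $\log F$ falls
off like $1/\mu$, which causes the ultraviolet divergence. In contrast
$\log\vert F(\I p)\vert$ decays faster than any power if $V$ is smooth, and
exponentially if $V$ is analytic, for instance a polynomial.
\item There are massive models for which $\vert F(\I p)\vert=1$. We construct such
models for all $d\geq3$, any number of fields and any masses. We know of no earlier
closed form for $\Theta$ with a massive false vacuum in these dimensions, apart
from the thin-wall expansion.
\end{itemize}

Several tools are borrowed. Complex angular momenta go back to Regge \cite{regge}.
Our dispersion relation and sum rules are the counterparts, in the angular momentum,
of those of Buslaev and Faddeev \cite{bf} in the energy. The logarithmic radial
variable is used in \cite{wipf}, and the resulting operator is familiar from the
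quantization of fields around an expanding bubble \cite{yst}. Zero modes were removed
by varying the angular momentum in \cite{wipf}, for the conformal model, and
in \cite{npu}. The sum over degeneracies is done by the method of D\'\i az and Dorn
\cite{dd}, who met a similar kernel in the AdS/CFT correspondence.

In section \ref{sec:jost} we fix the assumptions and the regularization and derive
the dispersion relation. Section \ref{sec:zero} deals with the zero modes. The sum over
$j$ is performed in section \ref{sec:sum}, and section \ref{sec:examples} contains the
solvable models. The analytic estimates, among them the decay of $\log\vert F(\I p)\vert$,
are proved in three appendices.

\section{Complex angular momentum}\label{sec:jost}
Let $V$ be twice continuously differentiable on $\mathbb R^N$, with $V(0)=0$, $V'(0)=0$ and
$V''(0)=M^2$, where $M=\mathrm{diag}(m_1,\dots,m_N)$ and all $m_a>0$. Let $\phi(r)$ be a
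spherically symmetric bounce in $d\geq2$ dimensions. As \eqref{rate} presupposes, the
fluctuation operator shall have exactly one negative mode and no zero modes besides
the translations. We put
\begin{equation*}
q=V''(\phi)-M^2\,,\qquad x=\log r\,,\qquad u(x)=r^2q(r)\,,
\end{equation*}
and denote $x$-derivatives by dots. We assume that for some $\delta>0$
\begin{equation}
\vert\partial_x^k u\vert\leq c_k\, r\E^{-\delta r}\,,\qquad k=0,1,2,\dots\,.
\label{smooth}
\end{equation}
Exponential convergence will need the stronger condition that for some $\theta>0$
\begin{equation}
u\ \text{is analytic and}\quad\vert u\vert\leq c_0\vert r\vert\E^{-\delta\vert r\vert}
\mtxt{for}\vert\Im x\vert\leq\theta\,.
\label{analytic}
\end{equation}
In appendix \ref{app:bounce} we show that \eqref{smooth} holds for every smooth $V$
and \eqref{analytic} for every real analytic $V$.

The substitution $\psi=r^{1-d/2}\chi$ turns the quadratic form of
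$-\varDelta+V''(\phi)$ in the sector $j$ into that of $L+\mu_j^2$ on
$L_2(\mathbb R,\mathrm dx)$, where
\begin{equation}
L=L_0+u\,,\qquad L_0=-\partial_x^2+r^2M^2\,,\qquad \mu_j=j-1+\frac d2\,.
\label{L}
\end{equation}
The kernel of $G_\mu=(L_0+\mu^2)^{-1}$ is the diagonal matrix
$I_\mu(Mr_<)K_\mu(Mr_>)$. Up to a factor $(rr')^{1-d/2}$ this is the free radial
propagator. The determinant in the sector $j$ is therefore $w_j=F(\mu_j)$, with the
Jost function
\begin{equation}
F(\mu)=\det(1+uG_\mu)\,.\label{F}
\end{equation}

\subsubsection*{Regularization}
We use dimensional regularization in the form of \cite{dk,egh}. The degeneracies
in $D$ dimensions are given by
\begin{equation}
\sum_{j\geq0}n_j(D)\,y^j=(1+y)(1-y)^{1-D}\,,\label{deg}
\end{equation}
and grow like $j^{D-2}$. Keeping $q(r)$ fixed one continues
\begin{equation}
T(D)=\sum_{j\geq d}n_j(D)\log F\big(j-1+\tfrac D2\big)\label{T}
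\end{equation}
analytically from $1<D<2$ to $D=d-2\epsilon$. The finitely many lower terms need no
regulator, and the renormalized determinant is
\begin{equation}
\log\vert{\det}'\vert=d\log\vert w_1'\vert+\sum_{j<d,\,j\neq1}n_j(d)\log\vert w_j\vert
+\lim_{\epsilon\to0}\big\{T(D)+2S^{\mathrm{ct}}\big\}\,.\label{def}
\end{equation}
Here $w_1'$ is $w_1$ divided by its zero eigenvalue. $S^{\mathrm{ct}}$ is the
$\overline{\mathrm{MS}}$ counterterm at the scale $\Lambda$, which vanishes for odd $d$.
If the first $[d/2]$ Born terms are dropped from $\log F$, the sum converges at $D=d$
and gives the regularized determinant of \cite{wipf}. In \eqref{def} these graphs are
restored with their $\overline{\mathrm{MS}}$ values.

\subsubsection*{Zeros and dispersion relation}
According to appendix \ref{app:analytic}, $F$ is analytic for $\Re\mu>-1/8$ and tends
to $1$ at infinity in this half-plane. It has no zeros on the imaginary axis,
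except possibly at $\mu=0$. For $\Re\mu>0$ it is the perturbation determinant of the
self-adjoint operator $L$. So it vanishes exactly if $-\mu^2$ is an eigenvalue of $L$, and the
order of the zero is the multiplicity \cite{gk}. These Regge zeros
$\nu_1\geq\nu_2\geq\dots>0$ are thus real and finite in number.

One of them is known. The radial derivative of the field equation says that
\begin{equation}
\chi_1=r^{d/2-1}\partial_r\phi\mtxt{solves}L\chi_1=-(d/2)^2\chi_1\,.\label{chi1}
\end{equation}
By \eqref{L} the number of negative modes in the sector $j$ equals the number of zeros above
$\mu_j$. The zero at $d/2$ already accounts for the negative mode with $j=0$ and for the
translations with $j=1$. Our assumption on the spectrum therefore means
\begin{equation}
\nu_1=\frac d2\,,\qquad 0<\nu_i<\frac d2-1\mtxt{for}i\geq2\,.\label{zeros}
\end{equation}
For $d=2$ there are no further zeros, and $F(0)=w_0\neq0$.

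The remaining information is contained in the even function
\begin{equation*}
\ell(p)=\log\vert F(\I p)\vert\,.
\end{equation*}
In appendix \ref{app:decay} we prove that for $p\to\infty$
\begin{equation}
\ell(p)=\begin{cases}O(p^{-k})\ \text{ for every }k&\text{under \eqref{smooth}}\,,\\
O(\E^{-cp})\ \text{ for some }c>0&\text{under \eqref{analytic}}\,.\end{cases}
\label{decay}
\end{equation}
Let us divide $F$ by $\prod(\mu-\nu_i)/(\mu+\nu_i)$. The logarithm of the quotient is
analytic for $\Re\mu>0$ and vanishes at infinity. It is continuous up to the imaginary
axis, apart from a possible logarithmic singularity at the origin, and its real part
there is $\ell$. The Schwarz formula for the half-plane gives
\begin{equation}
F(\mu)=\prod_i\frac{\mu-\nu_i}{\mu+\nu_i}\,
\exp\bigg\{\frac{2\mu}{\pi}\int_0^\infty\frac{\ell(p)\D p}{\mu^2+p^2}\bigg\}\,,
\qquad\Re\mu>0\,.\label{disp}
\end{equation}
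For an even function $f(z)$ we abbreviate
\begin{equation*}
\langle f\rangle=\frac1\pi\int_0^\infty f(\I p)\,\ell(p)\D p-\sum_i\int_0^{\nu_i}f(t)\D t\,.
\end{equation*}
Because of \eqref{decay}, $f$ is allowed to grow like any power. In this notation
\begin{equation}
\log F(\mu)=\Big\langle\frac{2\mu}{\mu^2-z^2}\Big\rangle\mtxt{for}\Re\mu>\frac d2\,.
\label{disp2}
\end{equation}
For $0<\mu<d/2$ the same formula, read as a principal value, gives $\log\vert F(\mu)\vert$.

\subsubsection*{Sum rules}
By \eqref{disp2} the WKB series of $\log F$ is
$\sum_k2\langle z^{2k}\rangle\mu^{-2k-1}$. Its first two terms also follow from the
Born series. For $\mu\to+\infty$ we have $\Vert G_\mu\Vert\leq\mu^{-2}$ and
\begin{equation*}
G_\mu(x,x)=\frac1{2\mu}-\frac{r^2M^2}{4\mu^3}+\dots\,,\qquad
G_\mu\Big(x,x+\frac t\mu\Big)=\frac{\E^{-\vert t\vert}}{2\mu}+\dots\,.
\end{equation*}
Only $\tr(uG_\mu)-\frac12\tr(uG_\mu)^2$ contributes up to order $\mu^{-3}$, and a
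comparison yields
\begin{equation}
\langle1\rangle=\frac14\int_0^\infty\! r\,\tr q\D r\,,\qquad
\langle z^2\rangle=-\frac1{16}\int_0^\infty\! r^3Q\D r\,,\qquad Q=\tr(q^2+2M^2q)\,.
\label{rules}
\end{equation}

\section{Removal of the zero modes}\label{sec:zero}
We replace $M^2$ by $M^2+\lambda$, at fixed $q$, and write $F(\mu;\lambda)$ for the
Jost function. The zero eigenvalues become $\lambda$, so that
$w_1'=\partial_\lambda F(d/2;0)$. The simple zero $\nu_1$ moves to $\nu(\lambda)$, where
$-\nu(\lambda)^2$ is an eigenvalue of $L+\lambda r^2$. First order perturbation theory
with the eigenfunction \eqref{chi1} gives
\begin{equation*}
-d\,\nu'(0)=\frac{\int r^2\vert\chi_1\vert^2\D x}{\int\vert\chi_1\vert^2\D x}
=\frac{\Vert\nabla\phi\Vert^2}{J}\,,
\end{equation*}
where
\begin{equation}
J=\omega_d\int_0^\infty\vert\partial_r\phi\vert^2\,r^{d-3}\D r\,,\qquad
\omega_d=\frac{2\pi^{d/2}}{\Gamma(d/2)}\,.\label{J}
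\end{equation}
The virial theorem $\Vert\nabla\phi\Vert^2=d\cdot S$ implies $\nu'(0)=-S/J$. Differentiating
$F(\nu(\lambda);\lambda)=0$ we arrive at
\begin{equation}
w_1'=\frac SJ\,F'\Big(\frac d2\Big)\,.\label{w1}
\end{equation}
Thus in the sector $j=1$ the vanishing factor $\mu-\nu_1$ in \eqref{disp} is to be
replaced by $S/J$. In \eqref{rate} this turns $(S/2\pi)^{d/2}$ into $(J/2\pi)^{d/2}$.

\section{Summation over the angular momenta}\label{sec:sum}
Let $a=D/2-1$. For $1<D<2$ we may insert \eqref{disp2} into \eqref{T} and interchange sum
and integral, since the terms are $O(j^{D-3})$ uniformly in $z$. The sum which then
appears does not depend on the potential. With \eqref{deg} we find, first for large
$\Re z$ and then by continuation,
\begin{equation}
Z_D(z)=\sum_{j\geq0}\frac{n_j(D)}{j+a+z}=\int_0^1\frac{y^{z+a-1}(1+y)}{(1-y)^{D-1}}\D y
=2z\,\Gamma(2-D)\,\frac{\Gamma(z+a)}{\Gamma(z+1-a)}\,.\label{Z}
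\end{equation}
The reflection formula for the gamma function leads to
\begin{equation}
\kappa_D(z)=Z_D(z)+Z_D(-z)
=\frac{2z\sin\pi z}{\sin\pi a}\,\frac{\Gamma(a+z)\Gamma(a-z)}{\Gamma(D-1)}\,,\label{kappaD}
\end{equation}
and we obtain
\begin{equation}
T(D)=\bigg\langle\kappa_D(z)-\sum_{j<d}n_j(D)\frac{2(j+a)}{(j+a)^2-z^2}\bigg\rangle\,.
\label{T2}
\end{equation}

For $\Re D>1$ the function in the bracket has its $z$-poles at $\pm(j+a)$ with $j\geq d$,
away from the paths of integration. In $D$ it has simple poles at the even integers.
By Stirling's formula it is polynomially bounded on the imaginary $z$-axis, locally
uniformly in $D$. Hence, owing to \eqref{decay}, the integral \eqref{T2} is itself the analytic
continuation of $T$, and it may be expanded about $D=d$ inside the bracket.

Let $n(z)$ be the polynomial with $n(\mu_j)=n_j(d)$ for $j\geq1$,
\begin{equation*}
n(z)=\frac{2z\,\Gamma(z+d/2-1)}{(d-2)!\;\Gamma(z+2-d/2)}\,.
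\end{equation*}
For $d=2,3,4$ it equals $2$, $2z$, $z^2$. If $d$ is odd we can set $D=d$ in \eqref{kappaD}. If
$d$ is even we split off the factor
$\Gamma(z+1-\epsilon)/\Gamma(z+1+\epsilon)=1-2\epsilon\psi(1+z)+\dots$ in \eqref{Z},
where $\psi$ is the digamma function. The rest is rational in $z$ and has the pole part
$n(z)/2\epsilon$. In both cases $\kappa_D=\kappa+R_\epsilon+O(\epsilon)$ with
\begin{equation}
\kappa(z)=\begin{cases}\pi\,n(z)\tan\pi z&\text{for odd }d\,,\\
-n(z)\{\psi(1+z)+\psi(1-z)\}&\text{for even }d\,,\end{cases}\label{kappa}
\end{equation}
and an even polynomial $R_\epsilon(z)$ which is zero for odd $d$. So $\langle R_\epsilon\rangle$ is
a finite combination of WKB coefficients. We join it with the counterterm to the local term
\begin{equation}
B_d=\lim_{\epsilon\to0}\big\{\langle R_\epsilon\rangle+2S^{\mathrm{ct}}\big\}\,.\label{B}
\end{equation}

Now we add the terms with $j<d$ in \eqref{def}. By \eqref{disp2} they cancel the
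terms subtracted in \eqref{T2}, with two exceptions. For $d=2$ we have $\mu_0=0$, and
$\log\vert w_0\vert=\ell(0)$ is left over. For $j=1$ the factor $\mu_1-\nu_1$ is replaced by $S/J$,
so that the zero $\nu_1$ contributes $d\log(S/J)$ plus the number
\begin{equation}
C_d=\lim_{\nu\uparrow d/2}\bigg\{-\mathrm{PV}\!\int_0^\nu\kappa(t)\D t
-d\log\Big(\frac d2-\nu\Big)\bigg\}\,.\label{C}
\end{equation}
Inserting everything into \eqref{rate} we reach our main result. \emph{For $d\geq2$ and
under the assumptions of section \ref{sec:jost} the renormalized prefactor is}
\begin{equation}
\boxed{\begin{aligned}
\Theta=\Big(\frac J{2\pi}\Big)^{d/2}\exp\bigg\{&-\frac1{2\pi}\int_0^\infty\kappa(\I p)\,\ell(p)\D p
+\frac12\sum_{i\geq2}\int_0^{\nu_i}\kappa(t)\D t\\
&-\frac12\big(C_d+B_d+\delta_{d,2}\,\ell(0)\big)\bigg\}\,.
\end{aligned}}\label{main}
\end{equation}
\emph{The first integrand decays faster than any power, and exponentially if $V$ is
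real analytic.} By \eqref{zeros} the other integrals stop short of the first pole of $\kappa$.
It remains to evaluate $C_d$ and $B_d$.

\subsubsection*{Odd dimensions}
Here $B_d=0$. An integration by parts in \eqref{C}, with $n(d/2)=d$, gives
\begin{equation*}
C_d=d\log2\pi-\int_0^{d/2}n'(t)\log\vert2\cos\pi t\vert\D t\,.
\end{equation*}
We insert $\log\vert2\cos\pi t\vert=\sum_{k\geq1}(-1)^{k+1}k^{-1}\cos2\pi kt$ and use that $n'$ is an
even polynomial. This leaves the finite sum
\begin{equation}
C_d=d\log2\pi+\sum_{l\geq1}(-1)^{l+1}\,n^{(2l)}\Big(\frac d2\Big)\frac{\zeta(2l+1)}{(2\pi)^{2l}}\,.
\label{Codd}
\end{equation}
In particular $C_3=3\log2\pi$, and \eqref{main} becomes \eqref{three}.

\subsubsection*{Two dimensions}
From \eqref{Z} we find $R_\epsilon=2/\epsilon-4\gamma$, where $\gamma$ is Euler's constant. With
$s_\epsilon=(4\pi\E^{-\gamma}/\Lambda^2)^\epsilon$ the counterterm is, up to $O(\epsilon)$,
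\begin{equation*}
2S^{\mathrm{ct}}=-\frac{s_\epsilon\,\omega_D}{4\pi\epsilon}\int r^{D-1}\tr q\D r
=-\frac12\int r\,\tr q\,\Big\{\frac1\epsilon-2\gamma-2\log\frac{\Lambda r}2\Big\}\D r\,.
\end{equation*}
The first sum rule \eqref{rules} cancels the pole, and
$B_2=\int r\,\tr q\,\log(\Lambda r/2)\D r$. The bracket in \eqref{C} equals
$2\log\{\Gamma(1+\nu)/\Gamma(2-\nu)\}$, so $C_2=0$. Multiplying the field equation by
$\partial_r\phi$ and integrating we get, in any dimension,
\begin{equation}
V(\phi(0))=-(d-1)\int_0^\infty\vert\partial_r\phi\vert^2\,\frac{\D r}r\,.\label{friction}
\end{equation}
Hence $J=2\pi\vert V(\phi(0))\vert$ and
\begin{equation}
\Theta=\frac{\vert V(\phi(0))\vert}{\vert F(0)\vert^{1/2}}
\exp\bigg\{\frac2\pi\int_0^\infty\!\Re\psi(1+\I p)\,\ell(p)\D p
-\frac12\int_0^\infty\! r\,\tr q\,\log\frac{\Lambda r}2\D r\bigg\}\,.\label{two}
\end{equation}

\subsubsection*{Four dimensions}
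Now $R_\epsilon=z^2(1/\epsilon+3-2\gamma)$ and
\begin{equation*}
2S^{\mathrm{ct}}=\frac{s_\epsilon\,\omega_D}{32\pi^2\epsilon}\int r^{D-1}Q\D r
=\frac1{16}\int r^3Q\,\Big\{\frac1\epsilon+1-2\gamma-2\log\frac{\Lambda r}2\Big\}\D r\,.
\end{equation*}
The second sum rule gives $B_4=-\frac18\int r^3Q\,\{1+\log(\Lambda r/2)\}\D r$. In \eqref{C} we
use $\psi(1-t)=\psi(3-t)+(t-1)^{-1}+(t-2)^{-1}$ and obtain
\begin{align*}
C_4&=10-4\log2+\int_0^2\{t^2+(2-t)^2\}\,\psi(1+t)\D t\\
&=10-4\int_0^2(t-1)\log\Gamma(1+t)\D t=7+8\log A\,.
\end{align*}
The last step uses $\Gamma(1+t)=t\Gamma(t)$ and $\int_0^1(2t-1)\log\Gamma(t)\D t=-2\log A$, where
$\log A=\frac1{12}-\zeta'(-1)$ defines Glaisher's constant. Therefore
\begin{align}
\Theta=\frac{J^2\E^{-7/2}}{4\pi^2A^4}\exp\bigg\{&-\frac1\pi\int_0^\infty p^2\,\Re\psi(1+\I p)\,\ell(p)\D p
+\frac12\sum_{i\geq2}\int_0^{\nu_i}\kappa(t)\D t\nonumber\\
&+\frac1{16}\int_0^\infty r^3Q\,\Big(1+\log\frac{\Lambda r}2\Big)\D r\bigg\}\,.\label{four}
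\end{align}
For even $d\geq6$ the term \eqref{B} contains higher WKB coefficients. We do not write it out.

\subsubsection*{Rate of convergence}
Each value $\ell(p)$ comes from the same radial equation as a factor $w_j$, with $\mu_j^2$
replaced by $-p^2$, see \eqref{jp}. Let $V$ be analytic and $F(0)\neq0$. Then
$\ell(p)=\frac12\log\{F(\I p)F(-\I p)\}$ is analytic and bounded in a strip around the real axis, and
$\kappa(\I p)$ is analytic and polynomially bounded there. If we cut off the integral at $p=n$
and apply the $n$-point Gauss rule on each unit interval, then both errors are $O(\E^{-cn})$ for some $c>0$.
So $O(\log^2\eta)$ values of $F$ determine the integral with accuracy $\eta$. The truncated partial-wave sum,
at any fixed WKB order, needs a power of $1/\eta$.

\section{Examples}\label{sec:examples}
\subsection{Massive models with a single Regge zero}
Formula \eqref{main} is simplest if $\ell=0$ and $\nu_1$ is the only zero. To realize this case
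we add the eigenvalue $-(d/2)^2$ to $L_0$ by the Gel'fand--Levitan, or double commutation,
method \cite{gt}. Related constructions give rational scattering functions at fixed energy
\cite{lf}. Afterwards we reconstruct $V$ from its bounce, as has been done for exact classical
solutions, for example in \cite{ek}.

Let $d\geq3$ and $\nu=d/2$, and choose positive numbers $m_a$, $b_a$ and $\alpha$. We define a
column vector $k$ and a function $\tau$ by
\begin{equation}
k_a=b_aK_\nu(m_ar)\,,\qquad\tau=1+\int_r^\infty\vert k(s)\vert^2\,\frac{\D s}s\,,\label{tau}
\end{equation}
and set
\begin{equation}
\chi=\frac k\tau\,,\qquad u=2\partial_x\Big(\frac{kk^T}\tau\Big)\,,\qquad
\phi(r)=\alpha\int_r^\infty s^{1-d/2}\chi(s)\D s\,.\label{model}
\end{equation}
For large $r$ both $\chi$ and $u$ decay exponentially. For small $r$ the series for $K_\nu$, which may be
differentiated term by term, gives $kk^T/\tau=2\nu P+r^2P_1+O(r^{5/2})$. Here $P$ projects on the limiting
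direction of $k$ and $P_1$ is a constant matrix. So \eqref{smooth} holds, $q=u/r^2$ is continuous at
$r=0$, and $\partial_r\phi=O(r)$.

From $\dot\tau=-\vert k\vert^2$ and $\ddot k=(r^2M^2+\nu^2)k$ we compute
\begin{equation}
\ddot\chi=\frac{\ddot k}\tau+\frac{2\vert k\vert^2\dot k+2(k^T\dot k)k}{\tau^2}
+\frac{2\vert k\vert^4k}{\tau^3}=(r^2M^2+\nu^2+u)\chi\,.\label{Lchi}
\end{equation}

\subsubsection*{The potential}
Along the arc traced out by $\phi(r)$, $0\leq r\leq\infty$, we prescribe the value, the gradient and the
Hessian of $V$ by
\begin{equation}
v=-\int_r^\infty g^T\partial_r\phi\D r\,,\qquad g=\varDelta\phi\,,\qquad W=M^2+q\,.\label{jet}
\end{equation}
These data are continuous on the closed arc and obey $\mathrm dv=g^T\mathrm d\phi$ and
$\mathrm dg=W\mathrm d\phi$. The second relation is \eqref{Lchi}. Every component of $\phi$ is strictly monotonic,
so the length of the arc between two points is at most $\sqrt N$ times their distance $h$. Integrating
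the two relations along the arc, we see that the first order Taylor remainder of $g$ is $o(h)$ and the
second order remainder of $v$ is $o(h^2)$, uniformly. These are the hypotheses of Whitney's theorem
\cite{whitney}, which provides a function $V\in C^2(\mathbb R^N)$ with the data \eqref{jet}.

Thus $\phi$ is a bounce of $V$, and $V''(0)=M^2$. By \eqref{friction} the potential takes negative values, so
the origin is a false vacuum. Away from the arc $V$ can be changed at will, for example so that it grows at
infinity. For one field \eqref{jet} is a parametric formula for $V$, which is analytic between
$0$ and $\phi(0)$. For several fields with different masses the direction of $k$ varies with $r$. Then the path is
curved and the fluctuations mix.

\subsubsection*{The Jost function}
Let $\{f,h\}=f^T\dot h-\dot f^Th$ denote the Wronskian. If $(L_0+\mu^2)f=0$, then
$y=\{k,f\}/(\mu^2-\nu^2)$ has the derivative $\dot y=k^Tf$. With \eqref{Lchi} we find
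\begin{equation*}
(L+\mu^2)(f+\chi y)=uf+\chi\{k,f\}-2\dot\chi\dot y-\chi\ddot y
=uf-2(\dot\chi k^T+\chi\dot k^T)f=0\,.
\end{equation*}
We apply this to the matrix $f=I_\mu(Mr)$ with $\mu>\nu$. For $r\to0$ we have
$\{k,f\}\sim(\mu+\nu)k^Tf$, and hence
\begin{equation*}
f+\chi y\sim\Big(1+\frac{2\nu}{\mu-\nu}P\Big)I_\mu(Mr)\,.
\end{equation*}
So $f+\chi y$ is the regular solution $\Phi$ of appendix \ref{app:analytic} times a constant matrix with
determinant $(\mu+\nu)/(\mu-\nu)$. For $r\to\infty$ the function $y$ stays bounded and $\chi$ decays, so that
$\{K_\mu(Mr),f+\chi y\}\to1$. Formula \eqref{jp} now yields
\begin{equation}
F(\mu)=\frac{\mu-d/2}{\mu+d/2}\,,\qquad w_j=\frac{j-1}{j+d-1}\,.\label{Fmodel}
\end{equation}
There is exactly one negative mode, the translations are the only zero modes, and $\ell=0$.

\subsection{Decay rates}
Since $\vert\chi\vert^2=\partial_x(1/\tau)$ and $1/\tau$ rises from $0$ to $1$, we have
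\begin{equation}
J=\omega_d\alpha^2\,,\qquad S=\frac{2\omega_d\alpha^2}d\int_0^\infty r\Big(1-\frac1\tau\Big)\D r\,.
\label{JS}
\end{equation}
In every odd dimension \eqref{main} therefore reduces to
\begin{equation}
\Theta=\Big(\frac{\omega_d\alpha^2}{2\pi}\Big)^{d/2}\E^{-C_d/2}\,,\label{exact}
\end{equation}
whatever the number of fields, the masses $m_a$ and the parameters $b_a$. In particular
\begin{equation*}
\Theta=\frac{\alpha^3}{\pi^{3/2}}\mtxt{for}d=3\,,\qquad
\Theta=\Big(\frac23\Big)^{5/2}\alpha^5\exp\Big(-\frac{5\zeta(3)}{8\pi^2}\Big)\mtxt{for}d=5\,.
\end{equation*}
In four dimensions the sum rule \eqref{rules} reads $\int r^3Q\D r=128/3$, and \eqref{four} becomes
\begin{equation}
\Theta=\frac{\pi^2\alpha^4}{A^4\E^{5/6}}\Big(\frac{\Lambda\bar r}2\Big)^{8/3}\,,\qquad
\log\bar r=\frac3{128}\int_0^\infty r^3Q\log r\D r\,.\label{exact4}
\end{equation}
Like the action, the mean radius $\bar r$ is one integral of an explicit function.

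\subsubsection*{One field in three dimensions}
With $\xi=mr$ and $\beta=\pi b^2/2$ the model reads
\begin{equation*}
\partial_r\phi=-\alpha\sqrt{\beta m}\;\frac{(1+\xi)\E^{-\xi}}{\xi^2\,\tau}\,,\qquad
\tau=1+\frac\beta3\bigg\{\frac{1+2\xi-\xi^2}{\xi^3}\E^{-2\xi}+2E_1(2\xi)\bigg\}\,,
\end{equation*}
where $E_1$ is the exponential integral. It has three parameters, as many as a general quartic potential.
The parameter $\beta$ controls the shape of the bubble. For $\beta\to\infty$ the radius $r_0$ at which $\tau=2$ diverges, and at fixed
$r-r_0$ the function $V''(\phi)$ tends to the sine-Gordon form $m^2-2m^2\cosh^{-2}m(r-r_0)$. The result
$\Theta=\alpha^3\pi^{-3/2}$ holds for all $\beta$, from thick to thin walls.

The constant can be checked against the zeta function formula of \cite{dk},
\begin{equation*}
\log\det=\sum_{j\geq0}\Big\{(2j+1)\log w_j-\int_0^\infty rq\D r\Big\}\,.
\end{equation*}
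From \eqref{model} we get $\int rq\D r=-6$. We insert the moduli of \eqref{Fmodel}, with $w_1$ replaced by
$F'(3/2)=1/3$. The sum up to $j=n$ is
\begin{equation*}
6\log(n-1)!-(2n-3)\log n-(2n-1)\log(n+1)-(2n+1)\log(n+2)+6(n+1)\,.
\end{equation*}
By Stirling's formula it tends to $3\log2\pi=C_3$, as it should.

\section{Summary}\label{sec:summary}
We have summed the angular momentum expansion of the tunnel determinant for a general system of massive scalar
fields. The result \eqref{main} replaces the subtracted infinite product by finitely many Regge zeros and
an unsubtracted integral, which converges exponentially for analytic potentials. It is fully explicit in
all odd dimensions and in two and four dimensions, see \eqref{Codd}, \eqref{two} and \eqref{four}. The negative
mode and the translations belong to one and the same zero. Together they supply the mass scale $(J/2\pi)^{1/2}$ of the prefactor
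and a number which depends only on $d$.

For the models \eqref{model} there are no other zeros and the integral vanishes. This gave the prefactors \eqref{exact} and
\eqref{exact4} for massive false vacua, including curved multifield bounces.

Some limitations remain. The solvable potentials are twice continuously differentiable, but in general not smooth at
the two ends of the bounce path. We have shown that their bounce has exactly one negative mode, but not that it has the least action.
For a polynomial potential $\ell(p)$ must still be found from the radial equation. The decay constant
in \eqref{decay} depends on the model, and we have made no numerical comparison with existing programs. Massless
fields and Goldstone modes of internal symmetries were not considered.

\appendix
\section{The Jost function is analytic in a half-plane}\label{app:analytic}
In the appendices $C$ stands for constants which do not depend on $\mu$. We start from the classical
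representation \cite{lebedev}
\begin{equation*}
I_\mu(mr_<)K_\mu(mr_>)=\frac12\int_{t_0}^\infty\E^{-\mu t}
J_0\Big(m\sqrt{2rr'(\cosh t-\cosh t_0)}\Big)\D t\,,\qquad t_0=\vert x-x'\vert\,,
\end{equation*}
valid for $\Re\mu>-1/4$. The inequalities $\vert J_0(s)\vert\leq s^{-1/2}$ and
$\cosh t-\cosh t_0\geq2\E^{t_0}\sinh^2\frac12(t-t_0)$ imply
\begin{equation}
\vert G_\mu(x,x')\vert\leq C(rr')^{-1/4}\mtxt{for}\Re\mu\geq-\tfrac18\,.\label{Gbound}
\end{equation}
By the Riemann--Lebesgue lemma $G_\mu(x,x')\to0$ as $\vert\mu\vert\to\infty$ in this half-plane.
Hadamard's inequality bounds the $n$-th term of the Fredholm series for $F$ by
\begin{equation*}
\frac{n^{n/2}}{n!}\Big(C\int\vert u\vert\,r^{-1/2}\D x\Big)^n\,,
\end{equation*}
and the integral is finite by \eqref{smooth}. So $F$ is bounded and analytic, and by dominated convergence it
tends to $1$ at infinity. If $F_X$ is the Jost function with $u$ set to zero for $x>X$, the same bound shows that
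\begin{equation}
\vert F(\mu)-F_X(\mu)\vert\leq C\int_X^\infty\vert u\vert\,r^{-1/2}\D x\,.\label{trunc}
\end{equation}

Next we recall the argument of Jost and Pais \cite{jp}. Write $I=I_\mu(Mr)$ and $K=K_\mu(Mr)$, so that
$\{K,I\}=1$. The kernel $G_\mu(x,x')$ equals the rank $N$ kernel $I(x)K(x')$ minus the Volterra kernel
$I(x)K(x')-K(x)I(x')$, $x'<x$. Let $\mathcal V$ be the product of this Volterra operator with $u$. Then
$\det(1-\mathcal V)=1$, and $\Phi=(1-\mathcal V)^{-1}I$ is the solution of $(L+\mu^2)\Phi=0$ which behaves like $I$ at
$r=0$. After factoring out $1-\mathcal V$ we are left with the $N\times N$ determinant
\begin{equation}
F_X(\mu)=\det\Big(1+\int_{-\infty}^XKu\Phi\D x\Big)=\det\{K,\Phi\}(X)\,,\qquad F=\lim_{X\to\infty}F_X\,.
\label{jp}
\end{equation}

Finally suppose that $F(\I p)=0$ for some real $p\neq0$. Then $f=-G_{\I p}uf$ has a nonzero solution with
$\vert f\vert\leq Cr^{-1/4}$. It solves $Lf=p^2f$, decays exponentially for $r\to\infty$, and approaches $Iv$ for
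$r\to0$, where $v=-\int Kuf\D x$. The current $\Im f^\dagger\dot f$ is constant and vanishes at infinity. Since
$I$ behaves like $\E^{\I px}$ times an invertible matrix at the other end, this forces $v=0$. But then $f=\mathcal Vf$, so $f=0$, which is a
contradiction.

\section{Its modulus tends to one rapidly}\label{app:decay}
Here we prove \eqref{decay}. Let $\mu=\I p$ with large $p$. We cut off $u$ at a radius $\rho=\E^X\geq1$ which grows
with $p$. By \eqref{trunc} this changes $F$ by $O(\E^{-\delta\rho/2})$. For the truncated problem we show that
$\vert F_X\vert-1$ is bounded by a reflection amplitude, and that this amplitude is small.

Let $Y$ and $Y_0$ be the matrix solutions of $LY=p^2Y$ and $L_0Y_0=p^2Y_0$ which behave like $\E^{\I px}$ for
$x\to-\infty$. The matrix $Y_0$ is diagonal. For $x\geq X$ the truncated problem has
\begin{equation*}
Y=Y_0a_++\bar Y_0a_-
\end{equation*}
with constant matrices $a_\pm$. Since $u$ is real and symmetric, $\{\bar Y,Y\}=\{\bar Y_0,Y_0\}=2\I p$ and
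$\partial_x\{Y_0,Y\}=Y_0uY$. It follows that
\begin{equation}
a_+^\dagger a_+=1+a_-^\dagger a_-\,,\qquad a_-=\frac\I{2p}\int_{-\infty}^XY_0uY\D x\,.\label{aminus}
\end{equation}
The function $K_{\I p}$ is real, so $\{K,\bar Y_0\}$ is the complex conjugate of the invertible diagonal matrix
$\{K,Y_0\}$. Hence \eqref{jp} takes the form
\begin{equation*}
F_X(\I p)=\frac{\det\{K,Y\}}{\det\{K,Y_0\}}=\det(a_++\Omega a_-)
\end{equation*}
with a unitary $\Omega$. By \eqref{aminus} all singular values of $a_++\Omega a_-$ lie within $2\Vert a_-\Vert$ of $1$.
As long as $\Vert a_-\Vert\leq1$ we conclude that
\begin{equation}
\big\vert\,\vert F(\I p)\vert-1\big\vert\leq C\big(\Vert a_-\Vert+\E^{-\delta\rho/2}\big)\,.\label{key}
\end{equation}

To estimate $a_-$ we write $Y=\E^{\I px}H$ and $Y_0=\E^{\I px}H_0$. With $U=r^2M^2+u$,
\begin{equation}
H(x)=1+\int_0^\infty\frac{1-\E^{-2\I pt}}{2\I p}\,U(x-t)H(x-t)\D t\,,\label{volterra}
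\end{equation}
and likewise for $H_0$. The kernel is bounded by $1/p$ and $\vert U\vert\leq C(\vert r\vert+\vert r\vert^2)$. Iteration gives
\begin{equation}
\Vert H(x)\Vert,\ \Vert H_0(x)\Vert\leq\exp(C\rho^2/p)\mtxt{for}\Re x\leq X\,.\label{Hbound}
\end{equation}
The integrand in \eqref{aminus} is $\E^{2\I px}H_0uH$.

Assume first only \eqref{smooth}, and take $\rho=\sqrt p$. The $k$-th derivative of $H$ obeys an equation of the form
\eqref{volterra} whose inhomogeneous term contains only lower derivatives. By induction every derivative of $H$ and $H_0$ is
bounded on $x\leq X$, uniformly in $p$. We integrate by parts $k$ times in \eqref{aminus}. The boundary terms at $X$ are
$O(\rho\E^{-\delta\rho})$, those at $-\infty$ vanish, and the remaining integral is $O(p^{-k})$. With \eqref{key} this is the first
line of \eqref{decay}.

Now assume \eqref{analytic}, and take $\rho=\sigma p$ with a small constant $\sigma$. The integration in \eqref{volterra}
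runs parallel to the real axis. So $H$ and $H_0$ are analytic in the half-strip $\Re x\leq X$, $0\leq\Im x\leq\theta$, and
obey \eqref{Hbound} there. We move the path in \eqref{aminus} to the line $\Im x=\theta$, followed by the segment from
$X+\I\theta$ to $X$. On the line $\vert\E^{2\I px}\vert=\E^{-2\theta p}$. On the segment $\vert\E^{2\I px}\vert\leq1$ and
$\vert u\vert\leq c_0\rho\E^{-\delta\rho}$. Therefore
\begin{equation*}
\Vert a_-\Vert\leq C\E^{2C\sigma^2p}\big(\E^{-2\theta p}+\E^{-\delta\sigma p}\big)\,,
\end{equation*}
with $C$ independent of $\sigma\leq1$. We choose $\sigma$ so small that $2C\sigma^2<\min(2\theta,\delta\sigma)$. Then the right-hand
side of \eqref{key} decays exponentially, which is the second line of \eqref{decay}.

\section{Bounces are analytic in a sector}\label{app:bounce}
It remains to derive \eqref{smooth} and \eqref{analytic} from the regularity of $V$. In terms of
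$y_\pm=\partial_r\phi\pm M\phi$ the field equation reads
\begin{equation*}
\partial_ry_\pm=\pm My_\pm+f\,,\qquad f=V'(\phi)-M^2\phi-\frac{d-1}r\,\partial_r\phi\,.
\end{equation*}
For the bounce $y=(y_+,y_-)$ tends to zero at infinity. On $r\geq R$ it therefore solves
\begin{align}
y_-(r)&=\E^{-M(r-R)}y_-(R)+\int_R^r\E^{-M(r-s)}f(s)\D s\,,\nonumber\\
y_+(r)&=-\int_0^\infty\E^{-Mt}f(r+t)\D t\,.\label{fix}
\end{align}
As a function of $y$, the term $f$ vanishes at $y=0$, and its Lipschitz constant is as small as we wish if $y$ is small and $R$ large.
We keep the small vector $y_-(R)$ fixed. Then the right-hand side of \eqref{fix} is a contraction on a small ball of bounded
functions. It is also a contraction on a small ball for the stronger norm
\begin{equation*}
\sup_r\E^{\delta_0\Re(r-R)}\vert y(r)\vert\,,\qquad\delta_0=\tfrac12\min_am_a\,.
\end{equation*}
The two fixed points coincide by uniqueness, so the bounce decays exponentially. If $V$ is smooth, the differentiated field equation shows the
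same for all derivatives of $\phi$, and by elliptic regularity $\phi$ is smooth at $r=0$. Since $q=V''(\phi)-V''(0)$,
this proves \eqref{smooth}.

If $V$ is real analytic we read \eqref{fix} in the wedge $\vert\arg(r-R)\vert\leq\pi/4$ and integrate from $R$ to $r$ along a
straight line. On this line $\vert\mathrm ds\vert\leq\sqrt2\,\mathrm d\Re s$. So we again have a contraction in the weighted norm, now on
functions which are analytic inside the wedge. Its fixed point continues the bounce, with exponential decay. Moreover, solutions of
analytic elliptic systems are analytic \cite{morrey}, so $\phi$ extends to a complex neighbourhood of $[0,2R]$. This
neighbourhood and the wedge cover a sector $\vert\arg r\vert\leq\theta$, and for small $\theta$ the values of $\phi$ stay in the domain of
analyticity of $V$. This proves \eqref{analytic}.

\begin{thebibliography}{99}
\bibitem{langer} J.S. Langer, Ann. Phys. \textbf{41} (1967) 108.
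\bibitem{cc} C.G. Callan and S. Coleman, Phys. Rev. \textbf{D16} (1977) 1762.
\bibitem{wipf} A.W. Wipf, \emph{Tunnel determinants}, Nucl. Phys. \textbf{B269} (1986) 24, arXiv:2201.04124.
\bibitem{bl} J. Baacke and G. Lavrelashvili, Phys. Rev. \textbf{D69} (2004) 025009.
\bibitem{dm} G.V. Dunne and H. Min, Phys. Rev. \textbf{D72} (2005) 125004, hep-th/0511156.
\bibitem{dk} G.V. Dunne and K. Kirsten, \emph{Functional determinants for radial operators}, J. Phys. \textbf{A39} (2006) 11915, hep-th/0607066.
\bibitem{egh} A. Ekstedt, O. Gould and J. Hirvonen, \emph{BubbleDet: a Python package to compute functional determinants for bubble nucleation}, arXiv:2308.15652.
\bibitem{baratella} P. Baratella et al., \emph{Functional determinants for false vacuum decay}, arXiv:2502.15878.
\bibitem{carosi} M. Carosi, \emph{On equivalent methods for functional determinants}, JHEP \textbf{06} (2026) 073, arXiv:2601.08686.
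\bibitem{ivanov} A. Ivanov, M. Matteini, M. Nemev\v sek and L. Ubaldi, \emph{Analytic thin wall false vacuum decay rate}, arXiv:2202.04498.
\bibitem{npu} M. Nemev\v sek, N. Ple\v sec and L. Ubaldi, \emph{False vacuum decay in $D$ dimensions: higher orders in the thin wall expansion}, arXiv:2612.37789.
\bibitem{gn} V. Guada and M. Nemev\v sek, \emph{Exact one-loop false vacuum decay rate}, Phys. Rev. \textbf{D102} (2020) 125017, arXiv:2009.01535.
\bibitem{regge} T. Regge, Nuovo Cim. \textbf{14} (1959) 951.
\bibitem{bf} V.S. Buslaev and L.D. Faddeev, Sov. Math. Dokl. \textbf{1} (1960) 451.
\bibitem{yst} K. Yamamoto, M. Sasaki and T. Tanaka, Phys. Rev. \textbf{D54} (1996) 5031.
\bibitem{dd} D.E. D\'\i az and H. Dorn, \emph{Partition functions and double-trace deformations in AdS/CFT}, hep-th/0702163.
\bibitem{gk} I.C. Gohberg and M.G. Krein, \emph{Introduction to the Theory of Linear Nonselfadjoint Operators} (AMS, 1969), chapter IV.
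\bibitem{gt} F. Gesztesy and G. Teschl, \emph{On the double commutation method}, Proc. Amer. Math. Soc. \textbf{124} (1996) 1831.
\bibitem{lf} R. Lipperheide and H. Fiedeldey, Z. Phys. \textbf{A286} (1978) 45.
\bibitem{ek} J.R. Espinosa and T. Konstandin, \emph{Exact tunneling solutions in multi-field potentials}, JCAP \textbf{03} (2024) 007, arXiv:2312.12360.
\bibitem{whitney} H. Whitney, Trans. Amer. Math. Soc. \textbf{36} (1934) 63.
\bibitem{lebedev} N.N. Lebedev, \emph{Special Functions and Their Applications} (Dover, 1972), chapter 5.
\bibitem{jp} R. Jost and A. Pais, Phys. Rev. \textbf{82} (1951) 840.
\bibitem{morrey} C.B. Morrey, Amer. J. Math. \textbf{80} (1958) 198.
\end{thebibliography}
\end{document}
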